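\documentclass[12pt]{article}
\usepackage{latexsym, amssymb, amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newcommand{\gon}{\operatorname{gon}}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\begin{document}
\title{\textbf{The Maximal Gonality of\\ Brill-Noether Loci}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The gonality $\gon(C)$ of a smooth projective complex curve $C$ is the least degree of a map $C\to\PP^1$. Inside the moduli space $\M_g$ we have the Brill-Noether loci
$$\M^r_{g,d}=\{[C]\in\M_g: C \mbox{ has a } \mathfrak g^r_d\},$$
and those with $r=1$ form the gonality stratification. Farkas [F] asked how the loci with $r\geq3$ are placed relative to this stratification. The containments $\M^1_{g,k}\subseteq\M^r_{g,d}$ have since been classified by Pflueger [Pf] and Jensen-Ranganathan [JR], see also [AHL]. We study the opposite containments. They are governed by the number
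$$\gamma(g,r,d):=\max\{\gon(C):[C]\in\M^r_{g,d}\},$$
since $\M^r_{g,d}\subseteq\M^1_{g,k}$ if and only if $k\geq\gamma(g,r,d)$.

A count of secant planes suggests the value $\min(d-2r+2,[(g+3)/2])$, called in [F] the {\sl expected gonality}. Computing $\gamma$ requires a bound valid on every component of $\M^r_{g,d}$, and these components are not known. We show that for large $d$ there is nevertheless an exact formula in every genus, with a single transition.

\vskip4pt
\noindent\textbf{Definition:} Throughout we set $\sigma:=2r-2$. Let $j$ be the remainder of $d$ modulo $\sigma$. We put
$$\pi(d,r):=\frac{d^2}{2\sigma}+1\ \mbox{ if } j=0,\qquad
\pi(d,r):=\frac{d^2-\max(j,\sigma-j)^2}{2\sigma}\ \mbox{ if } j\neq0.$$
This is an integer between $d^2/2\sigma-\sigma/2$ and $d^2/2\sigma+1$.

\begin{thm}
Let $r\geq3$ and $g\geq2$.
\begin{itemize}
\item[(i)] If $d\geq6r$ and $g\leq\pi(d,r)$, then
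$$\gamma(g,r,d)=\min(d-2r+2,[(g+3)/2]).$$
\item[(ii)] If $d\geq64r^3$ and $g>\pi(d,r)$, then
$$\gamma(g,r,d)=2[d/2]-4r+4.$$
The maximum is attained exactly by the double covers of curves which have a $\mathfrak g^r_{[d/2]}$ and gonality $[d/2]-2r+2$.
\end{itemize}
\end{thm}

For $d\geq64r^3$ this decides every containment $\M^r_{g,d}\subseteq\M^1_{g,k}$. For instance, when $r=3$ and $d$ is large and odd, the maximal gonality is the expected one up to genus $(d^2-9)/8$, and it is $d-9$ in all higher genera.

The main step is a Castelnuovo-type theorem in which the gonality enters.

\begin{thm}
Let $X\subseteq\PP^r$, $r\geq3$, be an integral nondegenerate curve of degree $d\geq16r^3$, whose normalization $C$ has genus $g>\pi(d,r)$. Then
$$\gon(C)\leq\Bigl(1-\frac1{8r}\Bigr)d.$$
\end{thm}

The bound on the genus is sharp for each such $d$ and $r$: in genus $\pi(d,r)$ the gonality $d-2r+2$ still occurs. So when the genus goes up by one, the gonality falls by a fixed fraction of $d$, on all components of the Hilbert scheme at once.

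Let us compare this with earlier work. Theorem 3 of [F] produces curves of expected gonality on $K3$ surfaces of Picard number $2$, in nearly the range of (i), when $d\geq r^2+r$ and a certain quadratic form represents neither $0$ nor $-1$. The same lattices are central in [AH] and [AHK]. The lower bound in (i) uses this method, and we only remove the arithmetic hypothesis and find the last genus for which it works. The upper bound in (i) rests on Castelnuovo's secant formula, as in [ELMS]. The principal new statements are (ii) and Theorem 2. The idea of placing a curve of large genus on a surface of small degree goes back to Halphen, and in $\PP^r$ to [EH] and [CCD]. We use a theorem from [BGM] in order to do so with a polynomial bound on $d$.

Our answer is incomplete in small degree. In particular the case $g>\pi(d,r)$, $d<64r^3$ is left open, and we shall see that (ii) can fail for $d$ close to $8r^2$. We also prove nothing about the second subject of [F], the Kodaira dimension of $\M_g$, for which see [F2] and [FV].

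\section{Secant planes and curves on $K3$ surfaces}

We begin with the upper bound in Theorem 1(i).

\begin{prop}
If a curve $C$ of genus $g\leq d^2/2\sigma+1$ has a $\mathfrak g^r_d$ with $d\geq6r$, then $\gon(C)\leq d-\sigma$.
\end{prop}

\noindent{\sl Proof:} If $g\leq d-r+1$, then $\gon(C)\leq(g+3)/2\leq d-\sigma$. Assume $g\geq d-r+2$, and put $k=r-1$ and $n=d-2k\geq4k+6$. It suffices to find an effective divisor of degree $2k$ imposing at most $k$ conditions on the $\mathfrak g^r_d$. These divisors form a determinantal locus in $C_{2k}$ of expected dimension $0$, which is nonempty if its virtual degree is nonzero. By Castelnuovo's formula (cf. [ACGH, Ch. VIII], [ELMS, \S1]) this degree is the coefficient $a_k$ in
$$\sum_la_lz^l=(1-z)^gF(z),\qquad F(z)=\sum_{l\geq0}\frac1{l+1}\binom{n+l}{l}\binom{n+l-1}{l}z^l.$$
With $\theta=z\,d/dz$ we have $\theta(\theta+1)F=z(\theta+n)(\theta+n+1)F$. Substituting $F=(1-z)^{-g}\sum a_lz^l$ and writing $u_l=g-n-l$, we obtain
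$$(l+1)(l+2)a_{l+1}=\bigl(n(n-1)-2(l+1)u_l\bigr)a_l-u_lu_{l-1}a_{l-1},$$
with $a_{-1}=0$ and $a_0=1$. For $l\leq k-1$ our hypotheses give
$$0<u_l\leq n^2/4k+k+1-l.$$
If $l\geq0$ and $i=k-1-l\geq1$, it follows that
$$4(l+1)u_l\leq n^2-i(n^2/k-12k)\leq n(n-1).$$
Also $3ku_{k-1}\leq3n^2/4+6k<n(n-1)$.

We claim that $a_l>0$ and $(l+1)a_l\geq u_{l-1}a_{l-1}$ for $0\leq l\leq k-1$. This holds for $l=0$. If it holds for $l$, the recursion gives
$$(l+1)(l+2)a_{l+1}\geq\bigl(n(n-1)-3(l+1)u_l\bigr)a_l.$$
For $l\leq k-2$ the right side is at least $(l+1)u_la_l$, which proves the claim for $l+1$. For $l=k-1$ it is positive, so $a_k>0$. \hfill$\Box$

\vskip6pt
For the lower bound we need three facts about $K3$ surfaces. Every even lattice of signature $(1,0)$ or $(1,1)$ is the Picard lattice of a $K3$ surface [Mo], and after reflections and a change of sign any given class of positive square is nef. A nef class $C$ with $C^2=2g-2>0$ contains a smooth irreducible curve unless there is an effective $E$ with $E^2=0$ and $E\cdot C=1$ [SD]. Finally, if this curve has Clifford index $c<[(g-1)/2]$, then there is a smooth curve $D$ on the surface with
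\begin{equation}
0\leq D^2\leq c+2\quad\mbox{and}\quad D\cdot(C-D)=c+2.
\end{equation}
This is the theorem of Green and Lazarsfeld [GL], in the form of [Kn, Lemma 8.3].

\begin{prop}
Let $7\leq g\leq\pi(d,r)$ and $\sigma+2\leq d<2g-2$. There is a curve $C$ of genus $g$ with a $\mathfrak g^r_d$ such that $\gon(C)\geq\min(d-\sigma,[(g+3)/2])$.
\end{prop}

\noindent{\sl Proof:} Put $\Delta=d^2-\sigma(2g-2)\geq0$. Take a $K3$ surface whose Picard group is generated by classes $H$ and $C$, with $C$ nef and
$$H^2=\sigma,\qquad H\cdot C=d,\qquad C^2=2g-2.$$
If $\Delta>0$ these classes are a basis. If $\Delta=0$, then $\sigma$ divides $d$ and we take $C=(d/\sigma)H$.

Call a class $D$ {\sl positive} if $D^2\geq0$ and $D\cdot C>0$. Write $D=aH+nC$ and $x=D\cdot H$. For positive $D$ we have $x>0$, $x\equiv nd\pmod\sigma$ and
$$x^2-n^2\Delta=\sigma D^2\geq0.$$
We claim that $x\geq\sigma$. This is clear if $j=0$ or $n=0$. Otherwise $\sqrt\Delta>\max(j,\sigma-j)\geq\sigma/2$, by the definition of $\pi(d,r)$. If $|n|\geq2$ this gives $x>\sigma$. If $|n|=1$, then $x\equiv\pm j$ and $x>\max(j,\sigma-j)$, so again $x>\sigma$.

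If both $D$ and $C-D$ are positive, we thus have $\sigma\leq x\leq d-\sigma$, and
\begin{equation}
\sigma\,D\cdot(C-D)=x(d-x)+n(n-1)\Delta\geq\sigma(d-\sigma).
\end{equation}
This excludes a class with $E^2=0$ and $E\cdot C=1$, so $C$ is represented by a smooth curve. We have $h^0(H)\geq r+1$ by Riemann-Roch, and $h^0(H-C)=0$ because $(H-C)\cdot C<0$. Hence $C$ has a $\mathfrak g^r_d$.

Suppose that $c=\mbox{Cliff}(C)<[(g-1)/2]$ and take $D$ as in (1). Then $(C-D)^2\geq2g-2-3(c+2)\geq(g-7)/2\geq0$. So $D$ and $C-D$ are positive, and (2) gives $c+2\geq d-\sigma$. Since always $\gon(C)\geq c+2$, we are done. \hfill$\Box$

\section{Surfaces of small degree and their pencils}

Let $X\subseteq\PP^r$ be integral and nondegenerate of degree $d$. A general hyperplane section $\Gamma$ of $X$ is in uniform position. Denote its Hilbert function by $h$, and put
$$u(n)=d-h(n),\qquad\delta_n=h(n)-h(n-1).$$
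Castelnuovo's method (cf. [EH, Ch. 3]) gives
\begin{equation}
p_a(X)\leq\sum_{n\geq1}u(n),\qquad u(n+1)\leq\max(0,u(n)-r+1).
\end{equation}
By Macaulay's theorem, $\delta_n\leq n$ implies $\delta_{n+1}\leq\delta_n$. We shall use two further results.
\begin{itemize}
\item If $\delta_n=\delta_{n+1}=s$ with $0<s\leq n$, then $\Gamma$ lies on an integral curve of degree $s$ (Bigatti-Geramita-Migliore [BGM, Theorem 4.7]).
\item An integral curve in $\PP^3$ of degree $>s^2+1$, whose general plane section lies on a curve of degree $s$, lies on a surface of degree $s$ (Laudal's Lemma, in the form of [GP]).
\end{itemize}

\begin{prop}
Let $t\geq2$ and $d>t^2+1$. If
$$p_a(X)>\frac{d^2}{2t+2}+(t-1)d+\binom{t+1}3,$$
then $X$ lies on an integral surface of degree at most $t$.
\end{prop}

\noindent{\sl Proof:} Suppose first that $\Gamma$ lies on no integral curve of degree $\leq t$. Let $N$ be the least integer $\geq t$ with $\delta_N\leq t$. From $N$ on, the sequence $\delta_n$ decreases strictly until it vanishes. Hence $u(N+i)\leq\binom{t-i}2$ for $0\leq i\leq t$, and the terms with $n\geq N$ contribute at most $\binom{t+1}3$ to (3). For $t\leq n<N$ we have $u(n)\leq d-(t+1)(n-t+1)$, so these terms contribute at most $d^2/(2t+2)$. The first $t-1$ terms are at most $d$ each. This contradicts the hypothesis.

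So for a general hyperplane $P$, the set $X\cap P$ lies on an integral curve $Z\subseteq P$ of some degree $s\leq t$. Project from a general $(r-4)$-plane $\Lambda$, which is empty if $r=3$. By Laudal's Lemma, $X$ lies on an integral hypersurface $F_\Lambda$ of degree $\leq s$ which is a cone with vertex $\Lambda$.

Let $B$ be the set-theoretic base locus of $|\mathcal I_X(s)|$. Bezout's Theorem gives $Z\subseteq B$. It also shows that, for general $\Lambda\subseteq P$, the section $F_\Lambda\cap P$ is the cone over $Z$ with vertex $\Lambda$. A given point of $P\setminus Z$ is not on the general such cone. Thus $B\cap P=Z$ for general $P$. It follows that $B$ is the union of an irreducible surface of degree $s$ and a finite set, and this surface contains $X$. \hfill$\Box$

\vskip6pt
A pencil on such a surface bounds the gonality as follows.

\begin{prop}
Let $Y$ be a smooth projective surface and $H$ a nef divisor with $H^2=s>0$. Let $\bar C\subseteq Y$ be an integral curve with normalization $C$ and $H\cdot\bar C=d$. If $D$ is a divisor with $h^0(D)\geq2$, $D^2\geq0$ and $H\cdot D=e<d$, then
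$$\gon(C)\leq\bar C\cdot D\leq\frac es\Bigl(d+\sqrt{d^2-s\bar C^2}\Bigr).$$
\end{prop}

\noindent{\sl Proof:} No member of $|D|$ contains $\bar C$, which gives the first inequality. The intersection form is negative definite on $H^\perp$. The second inequality is Cauchy-Schwarz for $\bar C-(d/s)H$ and $D-(e/s)H$. \hfill$\Box$

\begin{prop}
Let $H$ be a nef divisor on a smooth projective surface $Y$, with $s=H^2\geq2$ and $\kappa=-K_Y\cdot H\geq3$. There is a divisor $D$ with $h^0(D)\geq2$, $D^2\geq0$ and
$$H\cdot D\leq\frac{2s}{\min(\kappa,4)}.$$
\end{prop}

\noindent{\sl Proof:} We run the minimal model program with scaling of $H$. At each step we choose a $K$-negative extremal ray $R$ minimizing $H\cdot R/(-K\cdot R)$, and we contract it if it is spanned by a $(-1)$-curve. The minimum exists because these ratios lie in $\frac16\mathbb Z_{\geq0}$. It is the largest $t$ for which $H+tK$ is nef, and it does not decrease in the process.

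We arrive at $\varphi:Y\to Y'$, where $Y'$ is $\PP^2$ or geometrically ruled. Let $\mu$ be the last minimum and $H'=\varphi_*H$. The class $A=H'+\mu K_{Y'}$ is nef, and it is zero on the lines, respectively the fibres. Moreover $H=\varphi^*H'-\sum m_iE_i$ with integers $0\leq m_i\leq\mu$, where the $E_i$ are the total exceptional divisors. Therefore
\begin{equation}
s-\mu\kappa=A\cdot H'+\sum m_i(\mu-m_i)\geq A\cdot H'\geq0.
\end{equation}

Suppose that $Y'$ is ruled over a curve of genus $q$, with fibre $F$. Then $H\cdot F=2\mu\geq1$. If $q=0$ we take $D=F$ and apply (4). Let $q\geq1$. Since $A^2=0$ and $K_{Y'}^2=8(1-q)$, we have
$$s\leq H'^2=2A\cdot H'-8\mu^2(q-1).$$
Together with (4) this gives $s\geq2\mu\kappa+4\mu(q-1)$. The pull-back $D$ of a pencil of degree $\leq(q+3)/2$ on the base has $H\cdot D\leq4\mu+\mu(q-1)$, which is within the required bound.

Suppose that $Y'=\PP^2$, and let $\ell$ be the pull-back of a line. Put $M=\sum m_i$ and $m=\max m_i$, with $m=0$ if $Y=Y'$. Then $H\cdot\ell=3\mu$, $\kappa=9\mu-M$ and $s\geq9\mu^2-mM$. If $M\geq3\mu$, take $D=\ell-E_i$ with $m_i=m$. We find
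$$2s-\kappa\,H\cdot D\geq3(\mu-m)(M-3\mu)\geq0.$$
If $M<3\mu$, take $D=\ell$. When $\mu\geq1$ we have $s>6\mu^2\geq2H\cdot D$. Otherwise $\mu=2/3$, all the $m_i$ vanish, and $s=4=2H\cdot D$. \hfill$\Box$

\section{The gonality of curves of large genus in $\PP^r$}

\noindent{\sl Proof of Theorem 2:} The hypotheses imply
\begin{equation}
d\geq2\sigma^2(\sigma+1)\quad\mbox{and}\quad2g-2\geq d^2/\sigma-\sigma.
\end{equation}
In particular $d^2/2\sigma-d^2/(2\sigma+2)\geq\sigma d$, and Prop.3.1 applies with $t=\sigma$. So $X$ lies on an integral surface $S$ of degree $s$, where $r-1\leq s\leq\sigma$.

Let $f:Y\to S$ be the minimal resolution of the normalization, and $H$ the pull-back of the hyperplane class. A general projection $T\subseteq\PP^3$ of $S$ has a singular curve of degree at most $\binom{s-1}2<d$. Hence $X$ is not contained in $\mbox{Sing}(S)$, nor is its image contained in $\mbox{Sing}(T)$. Let $\bar C\subseteq Y$ be the strict transform of $X$.

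For an integral Gorenstein surface, the pull-back of the dualizing sheaf to the minimal resolution of the normalization is the canonical class plus an effective divisor lying over the singular locus. Applied to $T$, this gives $K_Y\cdot\bar C\leq(s-4)d$. By adjunction and (5),
\begin{equation}
\bar C^2\geq d^2/\sigma-\sigma d.
\end{equation}

\textbf{i)} Assume $s<\sigma$. The pull-back of a general hyperplane section is a smooth curve of some genus $p$ with a $\mathfrak g^{r-1}_s$. By Clifford's Theorem this series is nonspecial, so $p\leq s-r+1$ and
$$\kappa=-K_Y\cdot H=s+2-2p\geq\sigma-s+2\geq3.$$
Take $D$ as in Prop.3.3 and put $e=H\cdot D$. From Prop.3.2, (5) and (6),
$$\gon(C)\leq\frac{de}s\Bigl(1+\sqrt{\frac{\sigma-s+1/2}{\sigma}}\,\Bigr).$$
If $\kappa\geq4$, then $e/s\leq1/2$ and the radicand is at most $5/8$. If $\kappa=3$, then $s=\sigma-1$. In that case, for $r\geq5$ we have $e/s\leq2/3$ and the radicand is at most $3/16$, while for $r=4$ we have $e/s\leq3/5$ and the radicand is $1/4$. Each time we get
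$$\gon(C)\leq\frac{23}{24}\,d\leq\Bigl(1-\frac1{8r}\Bigr)d.$$

There remains $r=s=\kappa=3$, when $S$ is a normal cubic surface. If $S$ is a cone over a smooth plane cubic, with ruling $F$, then $H-3F$ is numerically the exceptional curve. So $\bar C\cdot F\leq d/3$, and a $\mathfrak g^1_2$ on the base gives $\gon(C)\leq2d/3$. Otherwise $S$ has only rational double points, and $Y$ is obtained from $\PP^2$ by six blow-ups, with $H=-K_Y$. The three classes $D_i=H-(\ell-E_{2i-1}-E_{2i})$ have degree $2$, and $h^0(D_i)\geq2$ by Riemann-Roch. Their sum is $2H$, so again $\gon(C)\leq2d/3$.

\vskip4pt
\textbf{ii)} Assume $s=\sigma$. We first show that $\omega_S\cong\OO_S$. Let $Z\subseteq\PP^{r-1}$ be a general hyperplane section of $S$, containing $\Gamma$. Castelnuovo's inequality
\begin{equation}
h_Z(n)-h_Z(n-1)\geq\min(\sigma,n(r-2)+1)
\end{equation}
gives $h_Z(n)\geq\sigma n-r+1$ for $n\geq1$. In particular $p_a(Z)\leq r$.

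Suppose $p_a(Z)<r$. For $n\geq\sigma$ the Hilbert function of $Z$ equals its Hilbert polynomial [GLP], so $h_Z(n)\geq\sigma n-r+2$ there. Let $m$ be the largest integer with $\sigma m<d$; then $m\geq3\sigma$. By Bezout, $h(n)=h_Z(n)$ for $n\leq m$. In particular $u(m)\leq3(r-1)$, and (3) gives $\sum_{n>m}u(n)\leq3\sigma/2$. Therefore
$$g\leq\sum_{n=1}^m\Bigl(d-\sigma n+\frac\sigma2\Bigr)-(m-\sigma+1)+\frac{3\sigma}2<\frac{d^2}{2\sigma}-\frac\sigma2,$$
because the sum equals $md-\sigma m^2/2\leq d^2/2\sigma$. This contradicts (5).

So $p_a(Z)=r$. Equality then holds in (7) for all $n$, hence $Z$ is arithmetically Cohen-Macaulay. By Riemann-Roch $h^1(\OO_Z(1))\geq1$. This gives an injection $\OO_Z(1)\to\omega_Z$, which is an isomorphism since the Euler characteristics agree. Thus $Z$, and with it $S$, is arithmetically Gorenstein, and
$$\omega_S\cong\OO_S,\qquad\chi(\OO_S(n))=\sigma n^2/2+2.$$
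The surface $S$ need not be normal. However, we now have $K_Y\cdot\bar C\leq0$, so (6) improves to
\begin{equation}
d^2-\sigma\bar C^2\leq\sigma^2.
\end{equation}

\textbf{iii)} Still with $s=\sigma$, we construct a pencil of degree less than $\sigma$ on $S$. Let $\mathcal I$ be the ideal sheaf of $X$ in $S$, and put $\Delta=d^2-\sigma(2p_a(X)-2)$. By Serre duality, for every $n$,
\begin{equation}
h^0(\mathcal I(n))+\dim\mbox{Hom}(\mathcal I(n),\OO_S)\geq\chi(\mathcal I(n))=2+\frac{(\sigma n-d)^2-\Delta}{2\sigma}.
\end{equation}
The first space injects into $H^0(Y,nH-\bar C)$. An element of the second is a rational section of $\OO_S(-n)$, regular off $X$, with at most a simple pole along $X$. So the second space injects into $H^0(Y,\bar C-nH+E)$ for some divisor $E$ contracted by $f$. The two divisors on $Y$ have $H$-degrees $\sigma n-d$ and $d-\sigma n$.

If $j=0$, take $n=d/\sigma$. A divisor of $H$-degree $0$ has at most one independent section, so the left side of (9) is at most $2$. But $p_a(X)>\pi(d,r)$ means $\Delta<0$. This case therefore does not occur.

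If $j\neq0$, choose $n$ with $|\sigma n-d|=\max(j,\sigma-j)$. Now $p_a(X)>\pi(d,r)$ means exactly that $\Delta\leq(\sigma n-d)^2$, so the right side of (9) is at least $2$. One of the two divisors has negative degree and no sections. The other one moves, and its moving part $D$ satisfies $D^2\geq0$ and $H\cdot D\leq\sigma-1$. By Prop.3.2 and (8),
$$\gon(C)\leq\frac{\sigma-1}\sigma(d+\sigma)\leq d-\frac d{2\sigma}\leq\Bigl(1-\frac1{8r}\Bigr)d.$$
This completes the proof. \hfill$\Box$

\section{Brill-Noether loci inside the gonality strata}

\noindent{\sl Proof of Theorem 1:} \textbf{(i)} The upper bound follows from Prop.2.1 and the inequality $\gon(C)\leq[(g+3)/2]$. If $\rho(g,r,d)=g-(r+1)(g-d+r)\geq0$, the general curve lies in $\M^r_{g,d}$ and attains it. Otherwise $g\geq d-r+1$, so $g\geq7$ and $d<2g-2$, and Prop.2.2 applies.

\vskip4pt
\textbf{(ii)} Put $d_0=[d/2]$ and $G=2(d_0-\sigma)$, so that $G\geq d-4r+3$. Let $C$ be a curve of genus $g>\pi(d,r)$ with a $\mathfrak g^r_d$. After removing base points, the series maps $C$ with some degree $m$ onto a nondegenerate curve in $\PP^r$ of degree $d'\leq d/m$. Let $B$ be the normalization of the image. Projecting from $r-1$ points of $B$ we get
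$$\gon(C)\leq m\cdot\gon(B)\leq m(d'-r+1).$$
If $m\geq5$, this is at most $d-5(r-1)<G$. If $m\leq4$ and $d'<16r^3$, it is at most $64r^3-4r<G$. So we may assume $d'\geq16r^3$.

If $m=1$, then $g>\pi(d,r)\geq\pi(d',r)$, and Theorem 2 gives $\gon(C)\leq d-8r^2<G$. If $m\geq2$, we have $\gon(B)\leq d'-\sigma$, by Prop.2.1 when $g(B)\leq\pi(d',r)$ and by Theorem 2 otherwise. For $m\geq3$ this gives $\gon(C)\leq d-3\sigma<G$. For $m=2$ it gives $\gon(C)\leq G$, and equality forces $d'=d_0$ and $\gon(B)=d_0-\sigma$.

Conversely, let $C\to B$ be a double cover of genus $g$, where $B$ has a $\mathfrak g^r_{d_0}$ and gonality $d_0-\sigma$. Then $[C]\in\M^r_{g,d}$. We show that $\gon(C)=G$.

First, the series on $B$ is birational. Indeed, suppose that it maps $B$ with degree $m\geq2$ onto a curve of degree $d''\leq d_0/m$. If $m\geq3$, projection gives $\gon(B)\leq d_0-3(r-1)<d_0-\sigma$. If $m=2$ and $d''<16r^3$, it gives $\gon(B)\leq32r^3-2r<d_0-\sigma$. If $m=2$ and $d''\geq16r^3$, the argument above gives $\gon(B)\leq d_0-2\sigma$. All three are impossible. The image has degree at least $\gon(B)\geq16r^3$, so Theorem 2 shows that
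$$b:=g(B)\leq d_0^2/2\sigma+1\leq d^2/8\sigma+1.$$
Now suppose that a map $C\to\PP^1$ of degree $k\leq d$ does not factor through $B$. The Castelnuovo-Severi inequality gives
$$g\leq2b+k-1\leq d^2/4\sigma+d+1<\pi(d,r),$$
a contradiction. Hence $\gon(C)=2\gon(B)=G$.

Finally, such covers exist in every genus $g>\pi(d,r)$. By (i) there is a curve $B$ of genus $2d_0$ with a $\mathfrak g^r_{d_0}$ and gonality $d_0-\sigma$. We take a double cover of $B$ branched at $2g+2-8d_0>0$ points. \hfill$\Box$

\vskip6pt
\noindent\textbf{Remarks: 1.} Let $d\geq16r^3$ and $g=\pi(d,r)$. By Theorem 1(i) there is a curve of gonality $d-\sigma$ with a $\mathfrak g^r_d$. This series has no base point. Otherwise removing one would give a series of Clifford index at most $d-2r-1$, whereas the curves of Prop.2.2 have Clifford index at least $d-2r$. It is also birational. Projection excludes a map of degree $\geq3$. For a double cover of $B$, the same lower bound gives $\gon(B)=d/2-r+1$. This is impossible by Prop.2.1 if $g(B)\leq d^2/8\sigma+1$. In larger genus it forces $r\leq2$, by the inequality $\gon\leq\mbox{Cliff}+3$ of [CM]. So the genus bound in Theorem 2 is sharp.

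\noindent\textbf{2.} The hypothesis on $d$ in Theorem 1(ii) must be at least quadratic in $r$. Take $d=2\sigma(\sigma-1)+1$ and $g=\pi(d,r)+1$. In the proof of Prop.2.2 we then have $\Delta=(\sigma-1)^2$, and the only positive class with $x<\sigma$ has $x=\sigma-1$ and $n=-1$. For this class (2) is an equality. The rest of that proof is unchanged, and it gives a curve in $\M^r_{g,d}$ of gonality at least $d-\sigma$. We do not know whether a quadratic bound suffices.

\end{document}
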